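\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{^{\mathsf T}}
\title{Spanning Forests in Dynamic Streams at Every Confidence Level:\\
An Elementary Proof of the Optimal Space Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chao, Cen, Ma and Wang showed that reporting a spanning forest of a
$v$-vertex dynamic graph stream, with failure probability at most
$\delta\le1/4$, takes
\[
\Theta\!\left(\min\left\{v^2,\;
 v\log(v/\delta)\log^2\!\left(2+\frac{v}{\log(v/\delta)}\right)\right\}\right)
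\quad\text{bits.}
\]
Their lower bound combines an information-theoretic encoding with the
$\Omega(v\log^3v)$ theorem of Nelson and Yu, which in turn rests on a
direct-product theorem. Their algorithm uses algebraic-geometry codes.

We give a short proof of both bounds. The lower bound is a single guessing
argument that works for every $\delta$. It uses no information theory, and
it reproves the $\Omega(v\log^3v)$ bound along the way, with Doob's maximal
inequality in place of the direct-product theorem. The algorithm repeats one
kind of round, and random binary matrices do all of its recovery and
verification. The same arguments give the optimal one-report space when at
most $Z$ previously inserted edges are absent at the report.
\end{abstract}

\section{Introduction}

Many clustering and record-matching tasks come down to finding the connected
components of a large graph that changes over time. A spanning forest
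describes these components in $O(v\log v)$ bits, and it is easy to maintain
while edges are only inserted. Deletions change the problem, because an edge
discarded early may later be the only link between two parts of the graph.

In the dynamic streaming model, an algorithm reads insertions and deletions
once. It must then report a spanning forest of the current graph, with
failure probability at most $\delta$. The memory needed for this task is now
known for every $\delta$. This paper gives a proof of that result which can
be read in full in a few pages.

\subsection{Prior algorithms, space lower bounds, and their proofs}

The sketch of Ahn, Guha and McGregor~\cite{AGM} uses $O(v\log^3v)$ bits.
Nelson and Yu~\cite{NY} showed that $\Theta(v\log^2v\log(v/\delta))$ is the
optimal space when $\delta>2^{-v^{1-\epsilon}}$. Chao, Cen, Ma and
Wang~\cite{CCMW} settled the remaining range.

The lower-bound proof of Nelson and Yu has three stages. It reduces from many
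copies of the universal relation problem. It then extracts one copy by
conditioning on success, which perturbs the input distribution and makes the
protocol only approximately one-way. Finally it shows that the encoding
argument of Kapralov et al.~\cite{KNPWWY} survives these perturbations.
Chao et al.\ quote this theorem for moderate $\delta$ and give a separate
encoding for small $\delta$. The bounded-deletion lower bounds
in~\cite{CCMW} and in the concurrent work of Cheung et al.~\cite{CHHLT} also
go through all three stages.

\subsection{Optimal space at every confidence level}

Write
\[
\mathcal S(v,\delta)=\min\left\{v^2,\;
 v\log(v/\delta)\log^2\!\left(2+\frac{v}{\log(v/\delta)}\right)\right\}.
\]
The main result of~\cite{CCMW} consists of the following two statements,
which are Theorems~1.1 and~1.2 there. Both hold for all $v\ge2$ and
$0<\delta\le1/4$, with absolute constants.

\begin{theorem}[Space lower bound]\label{thm:lower}
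Every one-pass algorithm, linear or not, that reports a spanning forest with
failure probability at most $\delta$ needs $\Omega(\mathcal S(v,\delta))$
bits, even in expectation.
\end{theorem}

\begin{theorem}[Space-optimal algorithm]\label{thm:upper}
Some one-pass algorithm reports a spanning forest with failure probability at
most $\delta$ and always uses $O(\mathcal S(v,\delta))$ bits. Given its
stored random setup, its state is an $\F_2$-linear function of the current
graph.
\end{theorem}

Section~\ref{sec:main} proves both theorems. Apart from elementary facts, it
uses only Doob's maximal inequality and a standard tail bound for limited
independence. Its decoder is an exhaustive search, which suffices for the
theorems as stated. Appendix~\ref{app:time} also recovers the polynomial
running time of~\cite{CCMW}, without algebraic geometry.

\subsection{Extension to a report-time deletion promise}

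Call an edge \emph{missing} if it was inserted at some time and is absent at
the report. Suppose an integer $Z\ge0$ is given in advance. Put
$\tau=\log(1/\delta)$, $x=\min\{Z+1,v,\sqrt{v\tau}\}$, and
\[
\mathcal L_1=v\log v\,\min\{\log^2v,\log^2(Z+2)\},\qquad
\mathcal L_2=v\tau\log(1+x/\tau)\log(1+v/x).
\]
The same tools prove Theorem~1.3 of~\cite{CCMW}.

\begin{theorem}[Optimal space with few missing edges]\label{thm:deficit}
Let $0<\delta\le1/4$. If at most $Z$ edges are missing at the report, the
optimal space is $\Theta(\mathcal L_1+\mathcal L_2)$. The lower bound holds
already for streams with at most $Z$ deletions. The algorithm respects its
space bound on every legal stream.
\end{theorem}

We do not revisit the results of~\cite{CCMW} on zero error, multiple reports,
or the limits of linear sketches.

\subsection{Model conventions and organization}

The model is that of~\cite{CCMW}. The graph is simple, has vertex set $[v]$,
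and starts empty. The stream inserts absent edges and deletes present ones,
and it is fixed independently of the algorithm's coins. The algorithm's state
is a binary string that determines the law of its future behavior on the
remaining input. Giving no answer counts as failure.

Space includes stored randomness, workspace and output. Upper bounds hold on
every random tape. Lower bounds hold for the expected peak space on the worst
stream, and hence for worst-case space. Bounded $v$ affects only the
constants, so we assume that $v$ is large. Logarithms are binary unless
written $\ln$.

Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:main}
contains the complete proof of the main result, and
Section~\ref{sec:deficit} proves the extension. Appendix~\ref{app:prior}
records which ingredients come from earlier work.

\section{Technical Overview}\label{sec:overview}

Let $t\approx\log(v/\delta)$ and $r\approx\log(v/t)$. The target is $vtr^2$
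bits.

\subsection{Algorithm design: one kind of round}

As in~\cite{CCMW}, we use $O(r)$ rounds and $O(r)$ sampling levels. At each
of them a vertex stores a $O(t)$-bit summary of its neighborhood, enough to
recover cuts with about $b=t/r$ edges.

Three choices shorten the proof. First, the summary is a product with a
uniformly random matrix, which serves as both code and fingerprint. Second,
we sample slightly deeper than~\cite{CCMW}, so that the deepest sample has
small degrees and can be read off vertex by vertex. This removes their
separate bitmap. Third, every round queries the single vertices as well as
the current components. This removes their separate bootstrap phase.

\subsection{Matching lower bound: betting on hidden edges}

Each of $N\approx v/2$ row vertices has $m$ hidden edges, and each hidden
edge has $q$ possible endpoints. If we delete some edges of a row, a spanning
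forest must reveal one of the others. A guesser holding the algorithm's state
can therefore bet on a hidden edge, delete it, and ask again. Each winning
bet shows that the state contains about $\log q$ more bits.

These queries are adaptive, so the error guarantee does not apply to them
directly. Following~\cite{KNPWWY}, we delete a random $1/k$ fraction of the
row after each bet. No query then becomes more than $e^{2k}$ times likelier
than it would be without adaptivity, and the row lasts for about
$k\log(m/k)$ bets.

To take $k\approx\log(N/\delta)$, we need a typical row to have only a
$O(\delta/N)$ fraction of bad queries, although the algorithm as a whole
fails with probability $\delta$. This is the step that previously required a
direct-product theorem. We reveal the rows' queries one at a time and follow
the conditional failure probability, which is a martingale. It ever exceeds
$1/2$ with probability at most $2\delta$, and only one row can be the
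\emph{first} to push it there. So an average row does this with probability
at most $2\delta/N$. A failure probability of $1/2$ is good enough for
betting. The guesser works through the rows in the opposite order, so it can
resample exactly the queries over which the martingale averages.

\section{An Optimal Algorithm and Matching Lower Bound for Unrestricted
Streams}\label{sec:main}

We identify a graph on $[v]$ with its adjacency matrix over $\F_2$. For a
vertex set $C$, let $\partial C$ be the graph of current edges with exactly
one endpoint in $C$.

\subsection{Cut recovery and verification from a random matrix}

Let $H$ be a binary matrix with columns $h_1,\dots,h_v$. For a graph $G$, let
vertex $u$ store $y_u=\sum_{w:\,uw\in G}h_w$. Then
\begin{equation}\label{eq:cut}
\sum_{u\in C}\bigl(h_uy_u\T+y_uh_u\T\bigr)=H\,(\partial C)\,H\T .
\end{equation}
Indeed, an edge $uw$ contributes $h_uh_w\T+h_wh_u\T$ once for each of its
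endpoints in $C$. This identity is from~\cite{CCMW}.

\begin{lemma}[Sparse graph recovery]\label{lem:recover}
Let $1\le K\le v/4$ and $t\ge\log v$ be integers. There are a random matrix
$H$ with $O(K\log(v/K)+t)$ rows and a decoder with the following properties.
Given $H$ and $HDH\T$, the decoder outputs a graph or nothing, and for each
fixed graph $D$:
\begin{enumerate}
\item[(a)] it outputs a graph other than $D$ with probability at most
$2^{-4t}$;
\item[(b)] if $D$ has at most $K$ edges, it outputs $D$ except with
probability $2^{-K}/v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ consist of two independent uniformly random blocks: $P$ with
$\lceil4K\log(ev/4K)+K+\log v\rceil$ rows, and $Q$ with $20t$ rows. The
decoder finds the first graph $D'$ with at most $K$ edges and
$PD'P\T=PDP\T$. It outputs $D'$ if also $QD'Q\T=QDQ\T$.

(a) The candidate $D'$ is independent of $Q$. If $D'\ne D$, then
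$a\T(D+D')a'=1$ with probability at least $1/4$ for independent uniform
vectors $a,a'$. The rows of $Q$ form $10t$ independent such pairs, and
$(3/4)^{10t}\le2^{-4t}$.

(b) There are at most $(ev/4K)^{4K}$ vectors of weight at most $4K$. By a
union bound, every $4K$ columns of $P$ are linearly independent, except with
probability $2^{-K}/v$. The edges of $D+D'$ touch at most $4K$ vertices, and
the corresponding submatrix of $P$ has a left inverse. So $P(D+D')P\T=0$
forces $D'=D$.
\end{proof}

A \emph{bank} has integer parameters $t\ge\log v$, $b\ge32$ and
$L\le4\lceil\log v\rceil$, with $K=512b\le v/4$. It hashes the possible edges
to $4\lceil\log v\rceil$-bit strings by a random polynomial of degree less
than $2b$ over the field with $2^{4\lceil\log v\rceil}$ elements. The hash
values are uniform and $2b$-wise independent. Let $G_j$ consist of the
current edges whose hash begins with $j$ zeros.

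The bank stores the polynomial, an independent matrix $H$ from
Lemma~\ref{lem:recover}, and the vectors $y_u$ for each of $G_0,\dots,G_L$.
An update adds a column of $H$ to two of these vectors at each level that
samples the edge. To \emph{query} a set $C$, we compute \eqref{eq:cut} at
every stored level, decode it, and return all the edges found.

We use the following bound of Bellare and Rompel~\cite[Lemma~2.3]{BR}. If
$b\ge2$ and $Y$ is a sum of $2b$-wise independent $[0,1]$-valued variables
with mean $\mu$, then for every $a>0$,
\begin{equation}\label{eq:tail}
\Pr[|Y-\mu|>a]\le8\bigl((2b\mu+4b^2)/a^2\bigr)^b .
\end{equation}

\begin{lemma}[One query]\label{lem:query}
Fix $C$. Except with probability $2^{1-b}$, either the query returns at least
$\min\{b,|\partial C|\}$ edges of $\partial C$, or $G_L$ contains at least
$b$ edges of $\partial C$.
\end{lemma}

\begin{proof}
If $|\partial C|\le K$, apply Lemma~\ref{lem:recover}(b) at level $0$.
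Otherwise choose $j$ with $\mu=2^{-j}|\partial C|\in(128b,256b]$. By
\eqref{eq:tail} with $a=\mu/2$, the graph $G_j$ contains between $b$ and $K$
edges of $\partial C$, except with probability $8\cdot8^{-b}\le2^{-b}$. If
$j\le L$, apply Lemma~\ref{lem:recover}(b) at level $j$. If $j>L$, these
edges lie in $G_L$.
\end{proof}

\subsection{The algorithm and its space bound}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $t=\lceil\log(v/\delta)\rceil$. If $t>2^{-20}v$, then
$\mathcal S(v,\delta)=\Theta(v^2)$ and we store the adjacency matrix.
Otherwise set
\[
r=\lceil\log(v/t)\rceil,\qquad b=32\lceil t/r\rceil,\qquad L=4r .
\]
Since $20\le r\le t$, we have $32t\le rb\le64t$, $v/b\le2^{2r}$ and
$K\le v/4$.

\emph{Algorithm.} Maintain $14r$ independent banks. At the report, start with
an empty forest $F$ and run one round per bank. A round queries every single
vertex, and every component that $F$ had when the round began. It adds each
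returned edge to $F$ unless that edge closes a cycle. Finally, output $F$.

\emph{Space.} Each matrix $H$ has $O(br+t)=O(t)$ rows. A bank therefore takes
$O(vtr)$ bits, including $H$ and the polynomial. The forest and the component
labels take $O(v\log v)$ bits. The decoder, run on one query at a time, takes
$O(t^2+K\log v)=O(vt)$ bits. The total is
$O(vtr^2)=O(\mathcal S(v,\delta))$. Given the setup, every $y_u$ is linear in
the graph.

\emph{False edges.} The sets queried in a round are independent of its bank.
There are at most $v^3$ decodings in all. By Lemma~\ref{lem:recover}(a), a
false edge is ever returned with probability at most $v^32^{-4t}\le\delta/2$.

\emph{Most rounds are good.} Fix a round and condition on the earlier ones.
Some vertex has degree at least $b$ in $G_L$ with probability at most
\[
v\binom vb2^{-Lb}\le v\,(e\,2^{-2r})^b\le v\,2^{-rb}\le2^{-b}.
\]
By Lemma~\ref{lem:recover}(b), the single-vertex queries therefore return all
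of $G_L$, except with probability $2^{1-b}$.

Call a queried set $C$ \emph{served} if the round returns at least
$\min\{b,|\partial C|\}$ edges of $\partial C$. By Lemma~\ref{lem:query},
each queried set is unserved with probability at most $2^{2-b}$. Call a
component $C$ of $F$ \emph{unfinished} if $\partial C$ is nonempty. Call the
round \emph{good} if at most $v/b$ single vertices, and at most half of the
unfinished components, are unserved.

By Markov's inequality, a round is bad with conditional probability at most
$(b+2)2^{2-b}\le2^{-b/2}$. Hence $7r$ or more rounds are bad with probability
at most
\[
2^{14r}2^{-7rb/2}\le2^{-rb}\le\delta/2 .
\]

\emph{Good rounds finish the forest.} Suppose that no false edge is returned
and that more than $7r$ rounds are good. The number of unfinished components
never increases.

After the first good round, consider an unfinished component whose vertices
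were all served. One of them still has an edge leaving the component, so the
round did not return all of its edges. It therefore returned at least $b$ of
them, and the component has more than $b$ vertices. So at most
$v/b+v/b\le2^{2r+1}$ unfinished components remain.

In each later good round, at least half of the unfinished components merge
with another one. Their number thus falls to at most $3/4$ of its value.
Since $2^{2r+1}(3/4)^{7r}<1$, none remains at the end, and $F$ is a spanning
forest.
\end{proof}

\subsection{Two lemmas on guessing and thinning}

Let $X$ be an array of independent uniform elements of $[q]$. A
\emph{guesser} is a randomized adaptive strategy that uncovers entries of $X$
one at a time. Just before uncovering an entry, it may bet on its value. We
place no computational restriction on a guesser.

\begin{lemma}[Winning bets need advice]\label{lem:guess}
For each binary string $w$, fix a guesser that makes at most $T$ bets, and let
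$W(w)$ be the number of bets it wins. Then every random string $M$, however it
depends on $X$, satisfies
\[
2\,\E|M|\ge\E[W(M)]\log q-T-1 .
\]
\end{lemma}

\begin{proof}
For fixed $w$, each bet wins with conditional probability $1/q$. It therefore
multiplies $q^{\text{wins}}$ by a factor of conditional mean less than $2$.
So $\E\,q^{W(w)}\le2^T$, and
\[
\E\bigl[4^{-|M|}q^{W(M)}\bigr]\le\sum_w4^{-|w|}\,\E\,q^{W(w)}\le2^{T+1}.
\]
Take logarithms and apply Jensen's inequality.
\end{proof}

Fix $k\ge1$ and put $\rho=e^{-1/k}$. To \emph{thin} a set is to keep each
element independently with probability $\rho$. Let $\mu_s$ be the law of
$[m]$ after $s$ thinnings.

\begin{lemma}[Thinning hides adaptive removals]\label{lem:thin}
Let $B_u$ have law $\mu_u$. For $s\ge u$, form $B_{s+1}$ from $B_s$ by
removing at most one element, chosen by any randomized rule that depends on
the past, and then thinning with fresh coins. Then for all $s\ge u$ and
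$B\subseteq[m]$,
\[
\Pr[B_s=B]\le e^{2k}\mu_s(B).
\]
\end{lemma}

\begin{proof}
Let $\Phi_h(S)$ be the probability that $h$ thinnings turn $S$ into $B$. It
equals $\rho^{h|B|}(1-\rho^h)^{|S|-|B|}$ if $B\subseteq S$, and $0$
otherwise. For $h\ge1$, removing one element of $S$ thus multiplies
$\Phi_h(S)$ by at most $(1-\rho^h)^{-1}$. The mean of $\Phi_{h-1}$ after one
thinning is $\Phi_h$. Hence
\[
\E\,\Phi_{h-1}(B_{s-h+1})\le(1-\rho^h)^{-1}\,\E\,\Phi_h(B_{s-h})
\qquad(1\le h\le s-u).
\]
Now $\E\,\Phi_0(B_s)=\Pr[B_s=B]$ and $\E\,\Phi_{s-u}(B_u)=\mu_s(B)$. Finally,
\[
\ln\prod_{h\ge1}\frac1{1-\rho^h}
=\sum_{n\ge1}\frac1{n(e^{n/k}-1)}\le\sum_{n\ge1}\frac k{n^2}<2k .\qedhere
\]
\end{proof}

\subsection{The space lower bound at every confidence level}

\begin{proposition}\label{prop:lower}
Let $0<\delta\le1/4$, and let $N,m,q,k$ be positive integers with
\[
N+mq\le v,\qquad m\ge24k,\qquad q\ge2^{32},\qquad e^{2k}\le N/(20\delta).
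\]
Every algorithm with failure probability at most $\delta$ needs
$\Omega(Nk\log(m/k)\log q)$ bits in expectation.
\end{proposition}

\begin{proof}
\emph{The streams.} Use row vertices $i\in[N]$ and column vertices
$(j,a)\in[m]\times[q]$. Draw $X\in[q]^{N\times m}$ uniformly, and insert the
edges $e_{ij}=\{i,(j,X_{ij})\}$ in a fixed order. Let $M$ be the algorithm's
state after these insertions. One extra bit of $M$ marks the runs that never
get that far; on those runs every query fails. Then $\E|M|$ exceeds the
expected peak space by at most $1$.

A \emph{query} is a tuple $A=(A_1,\dots,A_N)$ of subsets of $[m]$. It deletes,
in a fixed order, the edges $e_{ij}$ with $j\notin A_i$, and then requests a
report. Two facts matter. Running the query from $M$ requires only the
entries $X_{ij}$ with $j\notin A_i$. If $A_i\ne\varnothing$, a correct report
contains an edge at row $i$, and every such edge reveals $X_{ij}$ for some
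$j\in A_i$.

Put $R=\lfloor k\ln(m/8k)\rfloor$, so that $R\ge1$ and
$R=\Theta(k\log(m/k))$. Independently of $(X,M)$ and independently for each
row, draw $u_i$ uniformly from $\{0,\dots,R-1\}$ and then draw $A_i$ from
$\mu_{u_i}$. Thus $A_i$ has law $\nu=\frac1R\sum_{s<R}\mu_s$.

\emph{The martingale.} For $1\le i\le N+1$, let
\[
f_i=\Pr[\text{query $A$ fails}\mid X,M,A_i,\dots,A_N].
\]
The sequence $f_{N+1},f_N,\dots,f_1$ is a nonnegative martingale with mean at
most $\delta$. By Doob's maximal inequality,
$\Pr[\max_if_i>1/2]\le2\delta$. Let $\mathcal E_i$ be the event that
$f_j\le1/2$ for all $j\ge i$, and put
$\beta_i=\Pr[\mathcal E_{i+1}\setminus\mathcal E_i]$. The events
$\mathcal E_i$ are nested, so
\begin{equation}\label{eq:doob}
\Pr[\mathcal E_{i+1}]\ge\tfrac12\quad(1\le i\le N),\qquad
\sum_{i=1}^N\beta_i\le2\delta .
\end{equation}

\emph{The guesser.} Given $M$ as advice, the guesser draws all the pairs
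$(u_i,A_i)$ and uncovers every $X_{ij}$ with $j\notin A_i$. It then treats
rows $i=1,\dots,N$ in order. In row $i$ it sets $B_{u_i}=A_i$, and for
$s=u_i,\dots,R-1$ it does the following.
\begin{enumerate}
\item Draw fresh sets $A'_1,\dots,A'_{i-1}$ independently from $\nu$. Starting
from state $M$, with fresh coins, run the query
$(A'_1,\dots,A'_{i-1},B_s,A_{i+1},\dots,A_N)$.
\item If the report contains an edge $\{i,(j,a)\}$ with $j\in B_s$, take the
first such edge, bet that $X_{ij}=a$, and remove $j$ from the set. If there is
no such edge, or no report, make no bet.
\item Thin the set to obtain $B_{s+1}$, and uncover the entries of row $i$
that have left it.
\end{enumerate}
It then uncovers the rest of row $i$. Step~1 uses only uncovered entries,
because the earlier rows are completely uncovered. The guesser makes at most
$NR$ bets.

\emph{Counting wins.} Fix $i$, and condition on
$\omega=(X,M,A_{i+1},\dots,A_N)$. This determines whether $\mathcal E_{i+1}$
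holds. Call a set $B$ \emph{bad} if $A_i=B$ would give $f_i>1/2$. Since $A_i$
is independent of $\omega$,
\[
\beta_i=\E\bigl[\mathbf 1_{\mathcal E_{i+1}}\,\nu(\text{bad})\bigr].
\]
Given $\omega$ and the history of row $i$ up to $B_s$, the run in step~1 fails
with probability equal to the value of $f_i$ at $A_i=B_s$. So if $B_s$ is
neither bad nor empty, step $s$ wins a bet with probability at least $1/2$.

Given $\omega$ and $u_i$, the sets $B_s$ satisfy the hypothesis of
Lemma~\ref{lem:thin}. Also $\mu_s(\varnothing)\le e^{-m\rho^s}\le e^{-8k}$ for
$s<R$. Therefore
\[
\Pr[u_i\le s\text{ and $B_s$ is bad or empty}\mid\omega]
\le e^{2k}\mu_s(\text{bad})+e^{-6}.
\]
Since $\sum_{s<R}\Pr[u_i\le s]\ge R/2$, summing over $s$ gives
\[
\E[\text{wins in row }i\mid\omega]
\ge\frac R2\Bigl(\frac12-e^{-6}-e^{2k}\nu(\text{bad})\Bigr).
\]
Multiply by $\mathbf 1_{\mathcal E_{i+1}}$, take expectations, and sum over
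$i$. By \eqref{eq:doob} and $2\delta e^{2k}\le N/10$,
\[
\E[\text{wins}]\ge\frac R2\Bigl(\frac N2\Bigl(\frac12-e^{-6}\Bigr)
 -2\delta e^{2k}\Bigr)\ge\frac{NR}{16}.
\]
Lemma~\ref{lem:guess} and $\log q\ge32$ now give
$2\,\E|M|\ge NR(\log q)/32-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:lower} with
\[
N=\lfloor v/2\rfloor,\quad
k=\Bigl\lfloor\min\Bigl\{\tfrac12\ln\frac N{20\delta},\,2^{-64}N\Bigr\}
\Bigr\rfloor,\quad
q=\lfloor\sqrt{N/k}\rfloor,\quad m=kq .
\]
Its hypotheses hold for large $v$. The resulting bound is
$\Omega(vk\log^2(2+v/k))$ with $k=\Theta(\min\{\log(v/\delta),v\})$. This is
$\Omega(\mathcal S(v,\delta))$.
\end{proof}

\section{Optimal Space with Few Missing Edges}\label{sec:deficit}

This section proves Theorem~\ref{thm:deficit}. The main result does not
depend on it.

\subsection{An algorithm using historical certificates}

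The way certificates are used here follows~\cite{CCMW}.

\begin{lemma}[Historical certificate]\label{lem:cert}
Let $1\le p\le v$. In $O(vp\log(1+v/p))$ bits one can deterministically
maintain a subgraph $\Gamma$ of the current graph with the following property.
Any cut that is crossed by the current graph but not by $\Gamma$ is crossed by
at least $p$ missing edges.
\end{lemma}

\begin{proof}
Keep a growing edge set $S$, with one bit per edge recording whether it is
present. Let $\Gamma$ be the present part of $S$. Add an inserted edge to $S$
unless $S$ already joins its endpoints by $p$ edge-disjoint paths. If a
current edge crosses a cut and $\Gamma$ does not, then that edge was refused.
So $S$ has at least $p$ edges across the cut, and all of them are missing.

The set $S$ has no $(p+1)$-edge-connected subgraph on two or more vertices,
since its last edge would have been refused. We can thus split $S$ into single
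vertices along $v-1$ cuts of size at most $p$, and $|S|\le pv$. Storing the
gaps between sorted edge indices takes $O(vp\log(1+v/p))$ bits. The test by
augmenting paths needs $O(|S|+v\log v)$ more bits.
\end{proof}

Put $z=Z+1$, and use the first of the following cases that applies.

\emph{Case 1: $z\ge\min\{v,\sqrt{v\tau}\}$.} Here
$\mathcal L_1=\Theta(v\log^3v)$. Also $\mathcal L_2\ge v^2$ if $\tau\ge v$,
and $\mathcal L_2=\Theta(v\tau\log^2(2+v/\tau))$ otherwise. So
Theorem~\ref{thm:upper} suffices. In the remaining cases $x=z<v$.

\emph{Case 2: $z\le2^{20}\tau$.} Use Lemma~\ref{lem:cert} with $p=z$. Then
$\Gamma$ spans every component of the current graph. The space is
$O(vz\log(1+v/z))=O(\mathcal L_2)$.

\emph{Case 3: $2^{20}\tau<z<\sqrt{v\tau}$.} Use $14r$ banks with
\[
t=\lceil\log(v/\delta)\rceil,\quad r=\lceil\log(z/\tau)\rceil,\quad
b=32\lceil\tau/r\rceil,\quad L=4r .
\]
Then $Z/b\le2^{2r}$, $rb\ge32\tau$ and $K\le v/4$. Keep a certificate with
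$p=b$ for the whole stream, and start $F$ as a spanning forest of it. By
Lemma~\ref{lem:cert}, at most $2Z/b\le2^{2r+1}$ components are unfinished.

Each bank also keeps a certificate with $p=b$ for its level-$L$ substream. A
round queries the components of $F$, and adds to $F$ both the returned edges
and the edges of this certificate, skipping cycles. Level $L$ samples $b$ or
more missing edges with probability at most $\binom Zb2^{-Lb}\le2^{-b}$.
Otherwise the certificate crosses every cut that $G_L$ crosses.

By Lemma~\ref{lem:query}, each unfinished component therefore gains an
outgoing edge, except with probability $2^{2-b}$. Call the round good if at
least half of them do. The counts of false edges and good rounds in
Section~\ref{sec:algorithm} apply unchanged, and the failure probability is at
most $\delta/2+2^{-rb}\le\delta$.

The space is $O(vr^2(b\log(v/b)+t))$. From $z^2<v\tau$ we get
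$r=O(\log(v/z))$ and $\log(v/b)=O(\log(v/z))$. Since $b=O(1+\tau/r)$, the
space is
\[
O\bigl(vr^2\log v+v\tau r\log(v/z)\bigr)=O(\mathcal L_1+\mathcal L_2).
\]
In all three cases, the space bound does not use the promise.

\subsection{The lower bound under a total deletion bound}

Proposition~\ref{prop:lower} remains true for streams with at most $Z$
deletions if its last hypothesis is replaced by
\[
n\mid N,\qquad nm\le Z,\qquad e^{2k}\le n/(20\delta)
\]
for some integer $n$. To see this, split the rows into groups of $n$. Run the
guesser on one group after another, with queries that delete nothing outside
the current group. Each query makes at most $nm$ deletions. The count of wins
gives $nR/16$ in each group, hence $NR/16$ in all, and Lemma~\ref{lem:guess}
applies as before.

Below we take $N=n\lfloor v/2n\rfloor$ and $q=\lfloor v/2m\rfloor$. ``Large''
means larger than a suitable absolute constant.

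\emph{The term $\mathcal L_1$.} If $y=\min\{Z,v\}$ is large, take
$n=m=\lfloor y^{1/4}\rfloor$ and $k=\lfloor\frac12\ln(n/5)\rfloor$. This gives
$\Omega(v\log^2y\log v)=\Omega(\mathcal L_1)$. Otherwise
$\mathcal L_1=O(v\log v)$. In that case take $n=m=1$ and delete nothing. The
graph is a forest, so one correct report reveals all of $X$. Betting on a
single report wins at least $3N/4$ of $N$ bets on average, and
Lemma~\ref{lem:guess} gives $\Omega(v\log v)$.

\emph{The term $\mathcal L_2$.} If $\tau$ or $x$ is not large, then
$\mathcal L_2=O(\mathcal L_1)$. Otherwise take $n=1$,
$m=\lfloor2^{-40}x\rfloor$ and $k=\lfloor\min\{\tau,m\}/24\rfloor$. Then
$\log q=\Omega(\log(1+v/x))$. Moreover $k\log(m/k)=\Omega(\tau\log(1+x/\tau))$.
For $\tau\le m$ this holds because $k=\Theta(\tau)$. For $\tau>m$ it holds
because $k=\Theta(x)$ and $\tau\log(1+x/\tau)=O(x)$. We obtain
$\Omega(\mathcal L_2)$, which completes the proof of
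Theorem~\ref{thm:deficit}.\qed

\appendix

\section{Decoding in Polynomial Time}\label{app:time}

The search for $D'$ in Lemma~\ref{lem:recover} is the only step of our
algorithms that takes superpolynomial time. We remove it by changing the block
$P$. Put $\kappa=2K$ and $\lambda=\lceil\log(v/\kappa)\rceil+1\ge2$. Note that
$\kappa\lambda\ge\kappa+\lambda\ge\log v$.

\begin{lemma}\label{lem:fast}
There are a random matrix $P$ with $O(\kappa\lambda)$ rows and a decoder with
the following property. For each fixed set $U$ of at most $\kappa$
coordinates, except with probability $2^{-\kappa}/v$, the decoder recovers
every vector $\xi$ supported in $U$ from $P\xi$. Sampling and decoding always
take time polynomial in $v$ and $O(v\kappa\lambda)$ bits.
\end{lemma}

To apply the lemma, let $U$ be the set of endpoints of $D$. The columns of
$DP\T$ and of $D$ are supported in $U$. Decoding the columns of $PDP\T$ gives
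$DP\T$, and decoding the columns of its transpose $PD$ gives $D$. This is the
two-pass decoding of~\cite{CCMW}. We discard the result as soon as it cannot
be a graph with at most $K$ edges, and otherwise take it as $D'$. It is still
independent of $Q$, so Lemma~\ref{lem:recover} and all the space bounds
continue to hold.

\begin{proof}
Put $w=\lceil\kappa/\lambda\rceil$. The first block of $P$ determines $\xi$ up
to fewer than $w$ errors, and the second block corrects those errors.

\emph{Majority vote.} Take $d=4\lambda$ independent random functions from
$[v]$ to a set of buckets, whose size is the least power of two that is at
least $2^{13}\kappa$. Record the parity of $\xi$ in every bucket of every
function. Estimate $\xi_u$ by the majority of its $d$ buckets. Call $u$
\emph{confused} if it collides with $U\setminus\{u\}$ under at least $d/2$ of
the functions. For every $\xi$ supported in $U$, only confused coordinates can
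be wrong.

Fix a set $V$ of $w$ coordinates. Expose each function on $U\setminus V$, and
then on $V$ one coordinate at a time. If all of $V$ is confused, at least
$wd/4$ of the $wd$ exposures in $V$ land in an occupied bucket. This is
because, in any bucket with a collision, at least half of the members from $V$
arrive after another element. Each exposure lands in an occupied bucket with
conditional probability at most $2^{-12}$. So $V$ is entirely confused with
probability at most $2^{wd}2^{-3wd}=2^{-8\lambda w}$.

There are at most $(ev/w)^w\le2^{3\lambda w}$ choices of $V$. Hence fewer than
$w$ coordinates are confused, except with probability
$2^{-5\lambda w}\le2^{-\kappa}/v$. By linearity, it remains to recover an
arbitrary vector $\eta$ of weight at most $w$.

\emph{Short blocks.} Put $\ell=\lceil\log v\rceil$ and
$\sigma=\lceil\ell/\lambda\rceil$. Let $\Lambda=v$ if $w\le\sigma$. Otherwise
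let $\Lambda$ be the least power of two that is at least $\sigma v/w$. In both
cases $\Lambda\le2v$ and $\Lambda/\sigma\le2^{O(\lambda)}$. So only
$2^{O(\sigma\lambda)}=v^{O(1)}$ vectors of length $\Lambda$ have weight at
most $2\sigma$.

Build a matrix $J$ with $\Lambda$ columns and $O(\ell)$ rows greedily, taking
each column to be the first string that is not a sum of fewer than $2\sigma$
earlier columns. A vector of weight at most $\sigma$ is determined by its
image under $J$. Both the construction and decoding by enumeration take
polynomial time and $O(v\ell)$ bits. If $w\le\sigma$, we use $J$ itself as the
second block.

\emph{Halving.} Suppose $w>\sigma$, so that $w\le2\kappa/\lambda$, and put
$g=\lfloor2w/\sigma\rfloor$. Consider the $O(\lambda)$ block lengths
$\Lambda,\Lambda/2,\dots$, down to the first that is at most $\sigma$. For
each length, cut $\eta$ into blocks, pad them with zeros, and apply $J$ to
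each. View the results as elements $c_i$ of a field of order $2^{O(\ell)}$
with more than $v$ elements. Record the sums $\sum_ic_i\alpha_i^j$ for
$1\le j\le2g$, where the $\alpha_i$ are distinct and nonzero.

These sums are $\F_2$-linear in $\eta$. They take
$O(g\ell)=O(w\lambda)=O(\kappa)$ bits per length. By Reed--Solomon
decoding~\cite{Massey}, they let us correct any $g$ wrong entries in a list of
the $c_i$, in polynomial time and with $O(v)$ field elements of storage.

Start from the estimate $0$. It is wrong on at most $g$ blocks of length
$\Lambda$, since there are at most $g$ such blocks. At each length, compute
the $c_i$ of the estimate, correct them, and decode every block using $J$,
writing zeros if decoding fails. The new estimate is wrong only on blocks
where $\eta$ has weight more than $\sigma$. There are at most $w/\sigma$ of
these, and they split into at most $g$ blocks of the next length. At the last
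length no block is wrong.
\end{proof}

\section{Detailed Comparison with Prior Work}\label{app:prior}

\paragraph{The algorithm.}
All three theorems are due to Chao et al.~\cite{CCMW}, and our algorithm keeps
their architecture. The identity \eqref{eq:cut}, the choice $b\approx t/r$,
and the use of $b$ neighbors per vertex to reduce the number of components are
theirs. Cancellation across a cut and independent rounds come
from~\cite{AGM}, and the count of good rounds from~\cite[Appendix~A]{NY}. The
test with $Q$ is a form of Freivalds' test~\cite{Freivalds}. Our changes
remove the explicit code, the verification field, the top-level bitmap and the
bootstrap phase. Chao et al.\ also describe an exhaustive-search variant; it
keeps the last three of these, and takes the existence of its matrix from
their code construction. The certificate of Lemma~\ref{lem:cert} goes back to
Nagamochi and Ibaraki~\cite{NI}, and is used in both~\cite{CCMW}
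and~\cite{CHHLT}.

\paragraph{The lower bound.}
Reusing one message while masking with random deletions is the idea of
Kapralov et al.~\cite{KNPWWY}. Lemma~\ref{lem:thin} is a version, for
independent thinning, of density estimates for fixed-size subsets
in~\cite{NY,CCMW}. The bipartite instance and the random starting level are
from Nelson and Yu~\cite{NY}. So is the idea of knowing the contents of some
rows and only the queries of others, which they take from Braverman et
al.~\cite{BRWY}. Their theorem allows any constant success probability,
whereas we treat only $\delta\le1/4$.

The step that we believe is new for this problem is the first-crossing bound
\eqref{eq:doob}, combined with resampling the earlier rows. Because it never
conditions on success, no perturbed distribution has to be analyzed, and one
argument covers every $\delta$. Charging failure to the first failing
\emph{report} is a related device, used for multiple reports
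in~\cite{Blasiok,CCMW}. Spending the deletions on one group of rows follows
\cite{KKD,CCMW,CHHLT}.

\paragraph{The polynomial-time decoder.}
The majority vote is in the style of Count-Sketch~\cite{CCF}. The halving
scheme adapts the document-exchange protocol of Irmak, Mihaylov and
Suel~\cite{IMS}; see also Haeupler~\cite{Haeupler}. Halving alone would cost an
extra factor $\lambda$, and the vote pays for it by first reducing the weight
by that factor. Liu et al.~\cite{LXYZ} give fast sketches of nearly optimal
length. Their length includes a term $\log(1/\varepsilon)\log^{O(1)}v$ for
error $\varepsilon$, which is too large at the error rates needed here.

\end{document}
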